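# A Better-Than-2 Approximation Algorithm for the Min-Max $k$-Chinese Postman Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to cover the edges of an undirected graph by $k$ closed walks through a common depot so that the longest walk is as short as possible. The number $k$ is part of the input. In 1978 Frederickson, Hecht and Kim obtained the ratio $2-1/k$ by splitting an optimal postman tour. To our knowledge, no ratio bounded away from $2$ has been found since.

We give a deterministic polynomial-time algorithm with ratio $2-10^{-5}$ for all $k$. The same ratio holds for the min-max multiple traveling salesman problem in planar graphs. The algorithm carries Batch Wrapping and the distinction between expensive and cheap setups, which Deppert and Jansen used for scheduling, over to arbitrary graphs.

## 1 Introduction

Dividing a route evenly among several vehicles is one of the oldest tasks in approximation algorithms. For the postman version, the first algorithm proposed has remained the best one known.

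An instance consists of a connected undirected multigraph $G=(V,E)$ with lengths $\ell:E\to\mathbb Z_{\ge0}$, a *depot* $r\in V$, a set $R\subseteq E$ of *required* edges and a number $k$ of vehicles. A *route* is a closed walk starting at $r$, and it *serves* the edges it traverses. A *cover* is a family of routes that together serve $R$. Its *makespan* is the length of its longest route. We look for a cover with at most $k$ routes and minimum makespan $\mathrm{OPT}$.

The case $R=E$ is the *min-max $k$-Chinese postman problem*. If $R$ consists of loops of length zero, we get the *min-max multiple TSP*. The postman problem contains non-preemptive scheduling with batch setup times: join the depot to one vertex per class by an edge of half the setup time, and attach the jobs of the class to that vertex as loops.

| | Earlier results | This paper |
|---|---|---|
| $k$-Chinese postman, any graph | $2-1/k$ [8] | $2-10^{-5}$ |
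| $k$-Chinese postman, trees | PTAS [3] | |
| Multiple TSP, planar graphs | $2-1/k+\epsilon$ [8, 11] | $2-10^{-5}$ |

*Table 1: Ratios for one depot when $k$ is part of the input.*

**Related results.** Edmonds and Johnson [6] solved the postman problem for $k=1$ in polynomial time. Frederickson, Hecht and Kim [8] introduced the min-max version, showed that it is NP-hard and analyzed tour splitting. Their method turns an $\alpha$-approximation for one vehicle into an $(\alpha+1-1/k)$-approximation for $k$ vehicles. Ahr and Reinelt [1] later developed heuristics and stronger lower bounds for computations.

Even et al. [7] and Arkin, Hassin and Levin [2] gave constant ratios for related min-max problems on trees and walks. Becker and Paul [3] found a PTAS for the case that $G$ is a tree. More recently the single-vehicle ratio $\alpha$ was pushed below $3/2$ for the TSP [10] and for arbitrary sets $R$ [12]. Such progress cannot help when $R=E$, where $\alpha=1$ already.

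Blauth, Traub and Vygen [4] improved on tour splitting for capacitated vehicle routing, where the objective is the total length. For scheduling with batch setup times, Deppert and Jansen [5] showed how to get from the ratio $2$ of plain wrapping to $3/2$ in near-linear time.

**Our Contribution.** We show that $2$ is not the approximation threshold of the min-max $k$-Chinese postman problem. There is no restriction on the graph or the lengths, and every edge is traversed in full by a single vehicle. The gain is small and we have not optimized it. For $k\le10^5$ the bound of [8] is at least as good, and running both algorithms gives $2-\max\{1/k,10^{-5}\}$. The two lower bounds used in [8] cannot certify any constant below $2$ (see Appendix A.2), so we also develop a new lower bound on the number of vehicles.

**Algorithmic Ideas.** Our plan comes from [5]. Load with an *expensive* setup is placed on no more machines than an optimal solution has. Load with a *cheap* setup is then wrapped into the remaining gaps, at the price of one setup per gap. Here the setup of an edge is the length of a shortest route serving it. A graph has no given classes, however, and a vehicle must do useful work on its way to an expensive edge.

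We therefore first wrap a tour that is optimal for weights growing with the distance from the depot. If this needs too many vehicles, the tour mostly consists of nearly shortest trips out and back. Exploiting this shape of the tight instances is an idea from [4]. We obtain slightly too many routes of almost optimal length, and we remove the surplus by the plan above. To count vehicles we cut a spanning forest into pieces and apply Hall's theorem, as in [7].

## 2 Preliminaries

**Notation.** The length $\ell(F)$ of a walk $F$ counts edges with multiplicity. Walks are run at unit speed, so we may speak of times on a walk. Distances are denoted by $d$, and $h(v)=d(r,v)$ is the *depth* of $v$. The *setup* of an edge $e=uv$ is
$$s(e)=h(u)+\ell(e)+h(v).$$
We regard edges as line segments and extend $d$ and $h$ to their points. Along $e$ the depth rises with slope $1$ from both ends to a point $p(e)$ of depth $s(e)/2$. This is the *peak* of $e$. It divides $e$ into two *sides*, which may have length zero. Some of our detours turn around at peaks. This is harmless by the following note, proved in Appendix A.1.

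**Note 1.** *Let $F$ be a closed walk through $r$ in the graph subdivided at all peaks. One can compute a route in $G$ of length at most $\ell(F)$ that serves every edge of which $F$ uses both sides.*

We fix the constants
$$\delta=10^{-5},\qquad \varepsilon=0.009,\qquad \eta=0.02,\qquad \mu=\eta+\varepsilon=0.029 .$$
We assume $k<|R|$, since otherwise one route per required edge is optimal.

**Properties.** Let $T>0$ be a guess for the makespan, and scale the lengths so that $T=1$. If a required edge has $s(e)>1$, then $T<\mathrm{OPT}$ and we reject $T$. Any other edge with $s(e)>1$ lies on no route of length at most $1$. We delete these edges and the vertices that become isolated. The remaining depths do not change, because an edge on a shortest path from $r$ to a vertex of depth at most $\frac12$ has setup at most $1$. From now on all setups are at most $1$ and all depths are at most $\frac12$.

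A required edge is *expensive* if $s(e)>1-\eta$ and *cheap* otherwise. An expensive edge is *long* if $\ell(e)>\mu$ and *short* otherwise. Two long edges are *close* if their peaks have distance less than $\mu$.

In every cover we choose, for each required edge, one route serving it and one traversal of the edge by that route. The route *owns* the edge, and the traversal is *marked*.

**Lemma 1.** *Let a route of a cover have length at most $1+z$, where $0\le z\le\varepsilon$. Let $t\le t'$ be the first and last times at which its marked traversals pass the peak of an expensive edge. Then*
$$t'-t<\eta+z\qquad\text{and}\qquad t'<\tfrac12+\mu .$$
*Only the first and the last of the expensive edges it owns can be long. If it owns two long edges, they are close.*

*Proof.* Both peaks have depth greater than $(1-\eta)/2$. Hence $t>(1-\eta)/2$ and $t'<1+z-(1-\eta)/2$, which gives both inequalities. Every marked expensive traversal other than the first and the last lies within $[t,t']$, so its length is less than $\mu$. The distance between the two peaks is at most $t'-t<\mu$. ∎

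We now adapt Batch Wrapping [5] to routes, where it becomes a greedy form of tour splitting. A *wrap sequence* $Q$ is a route $F$ together with a list $e_1,\dots,e_m$ of some of its edge traversals, in order. Let $\tau_i$ be the time at which traversal $e_i$ passes its peak. For $i\le j$, the *block* $[i,j]$ is the route that takes a shortest path to the start of $e_i$, follows $F$ to the end of $e_j$ and returns on a shortest path. Its length is
$$\beta(i,j)=\tfrac12s(e_i)+(\tau_j-\tau_i)+\tfrac12s(e_j)\le\ell(F).$$

Let $B\ge\max_i s(e_i)$. The procedure $\mathrm{Wrap}(Q,B)$ starts a block at $i_1=1$. After starting a block at $i_q$, it starts the next one at the first index $i_{q+1}>i_q$ with $\beta(i_q,i_{q+1})>B$. The resulting blocks have length at most $B$ and serve all listed edges.

**Lemma 2.** *Let all listed edges have setup at most $S<B$, and let $j\ge1$ be an integer with $\ell(F)\le S+j(B-S)$. Then $\mathrm{Wrap}(Q,B)$ produces at most $j$ blocks.*

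*Proof.* If a block starts at $i_{j+1}$, then
$$jB<\sum_{q=1}^{j}\beta(i_q,i_{q+1})=\beta(i_1,i_{j+1})+\sum_{q=2}^{j}s(e_{i_q})\le\ell(F)+(j-1)S,$$
contrary to the assumption. ∎

## 3 Overview

Our main result is the following.

**Theorem 1.** *The min-max $k$-Chinese postman problem has a deterministic polynomial-time $(2-10^{-5})$-approximation.*

The assumption $R=E$ is only used to solve a single-vehicle problem, so we prove a more general statement.

**Theorem 2.** *Consider a class of instances for which a minimum-weight route serving $R$ can be approximated within $1+\delta$ in polynomial time. Suppose this holds for all nonnegative rational edge weights and in every connected subgraph containing $r$ and $R$. Then the min-max problem has a polynomial-time $(2-\delta)$-approximation on this class. In particular, this applies to the min-max multiple TSP in planar graphs.*

We design a dual approximation in the sense of Hochbaum and Shmoys [9]. For a guess $T$ it either finds a solution of makespan at most $(2-\delta)T$ or correctly reports $T<\mathrm{OPT}$. It has two parts.

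### 3.1 Removing Routes

**Definition 1 (Nice Instances).** A cover is *loose* if it has at most $k+k/13$ routes, each of length at most $1+\varepsilon$. An instance given together with a loose cover is *nice*.

**Theorem 3.** *For a nice instance one can compute in polynomial time a number $k'$ with the following properties.*

1. *If $k'>k$, then $T<\mathrm{OPT}$.*
2. *If $k'\le k$, then a cover with at most $k$ routes and makespan at most $2-\delta$ can be found in polynomial time.*

Every route of a loose cover leaves a gap of at least $1-\delta-\varepsilon$. This exceeds every cheap setup, so the cheap edges of a removed route can be wrapped into the gaps of arbitrary other routes. Its expensive edges have to go to vehicles that pass nearby. The condition $k'\le k$ guarantees that there are enough of these.

### 3.2 Finding a Loose Cover

In Section 4.2 we define edge weights $w$ and wrap a single route with two different capacities.

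**Theorem 4.** *Let $H$ be a route serving $R$ whose weight $w(H)$ is within a factor $1+\delta$ of the minimum. Given $H$, Algorithm 2 runs in polynomial time and has the following properties.*

1. *If it rejects, then $T<\mathrm{OPT}$.*
2. *Otherwise it returns either a cover with at most $k$ routes and makespan at most $2-\delta$, or a loose cover.*

## 4 Min-Max Postman Routing

### 4.1 Nice Instances

Let the loose cover have $k+D$ routes. If $D\le0$, we set $k'=k$ and return it. So assume $1\le D\le k/13$.

> **Algorithm 1: A dual approximation for nice instances**
>
> 1. Form *groups* of long edges and *pieces* of short edges, and combine them into $k'$ *slots*. Reject if $k'>k$.
> 2. Remove up to $D$ routes by passing long edges from route to route.
> 3. Remove further routes until $k$ are left, and give their expensive edges to nearby routes.
> 4. Wrap the cheap edges left behind into the gaps of unchanged routes.

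**Step 1.** We begin with the long edges. A maximum matching of close pairs partitions them into as few *groups* as possible, where a group is a single edge or a close pair.

Take any cover of makespan at most $1+\varepsilon$. Call a route *loaded* if it owns a long edge and *plain* otherwise. The *ownership graph* of the cover is the bipartite multigraph on groups and loaded routes in which every long edge joins its group to its owner.

**Lemma 3.** *Every component of the ownership graph either has a perfect matching or is a path whose two ends are routes. In particular, the groups can be matched to distinct routes, each owning an edge of its group.*

*Proof.* By Lemma 1 all degrees are $1$ or $2$, so the components are paths and even cycles. By the same lemma, the long edges of a loaded route would form a valid group. If a component had more groups than routes, we could regroup its edges by their owners and obtain fewer groups in total. So no path has groups at both ends, and the claim follows. ∎

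We call the components of the second kind *surplus paths*.

Next we treat the short edges. They are the nodes of an auxiliary graph $K$, in which $e$ and $f$ are joined by a *link* of length $d(p(e),p(f))$ whenever this distance is less than $\eta$. Let $\Phi$ be a minimum spanning forest of $K$. We walk around each tree of $\Phi$ in depth-first order and record two kinds of moves.

- Each of the two passages along a link is a move. Its *cost* is twice the length of the link.
- At the first visit of a node $e$, we go from $p(e)$ to each end of $e$ and back. This is the *service move* of $e$, and its cost is $2\ell(e)$.

Every move costs at most $2\mu$. Let $\Theta=10\eta+4\mu$. We cut the sequence of moves of each tree into *pieces*, ending a piece as soon as its cost reaches $\Theta$. Only the last piece of a tree can cost less than $\Theta$.

A piece *visits* all nodes that occur in its moves. A short edge is *assigned* to the piece containing its service move. By performing the moves of a piece and then retracing its link moves, we get a closed walk whose length equals the cost of the piece. This walk passes the peaks of all visited nodes, uses both sides of all assigned edges, and has length less than
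$$\Theta+2\mu=10\eta+6\mu. \tag{1}$$

**Lemma 4.** *In any cover of makespan at most $1$, the pieces can be matched to distinct routes, each owning a node visited by its piece.*

*Proof.* By Lemma 1, the short edges owned by one route lie in one component of $K$. It therefore suffices to check Hall's condition for a nonempty set $X$ of pieces from one tree. Let $V_X$ be the set of nodes they visit and $\Phi_X$ the set of links they use. Let $\nu$ be the number of routes that own a node of $V_X$.

For each of these routes, join the nodes of $V_X$ that it owns in the order of their marked traversals. By Lemma 1 this is a path in $K$ of length less than $\eta$. The $\nu$ paths partition $V_X$. By adding at most $\nu-1$ links of $\Phi_X$ to them, we can connect the two ends of every link of $\Phi_X$. Replacing $\Phi_X$ in $\Phi$ by the paths and the added links thus leaves every component of $K$ connected. Since $\Phi$ is minimum, $\Phi_X$ has length at most $(2\nu-1)\eta$.

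The short edges owned by one route have total length at most $\eta+2\mu$. Indeed, less than $\eta$ of this length lies between the first and the last peak, and at most $\mu$ lies beyond each of them. Each link occurs in two moves, so the total cost of $X$ is at most
$$4(2\nu-1)\eta+2\nu(\eta+2\mu)<\nu\,\Theta .$$
It is also at least $(|X|-1)\Theta$. Hence $|X|\le\nu$. ∎

A group and a piece are *adjacent* if an edge of the group and a node visited by the piece have peaks at distance less than $\eta$. We compute a maximum matching of adjacent groups and pieces. Every matched pair, every unmatched group and every unmatched piece is a *slot*. We let $k'$ be the number of slots.

**Step 2.** Consider a surplus path of the loose cover,
$$F_0,\Gamma_1,F_1,\dots,\Gamma_j,F_j\qquad(j\ge1).$$
Write $\Gamma_i=\{f_{i-1},e_i\}$, where $f_{i-1}$ is owned by $F_{i-1}$ and $e_i$ by $F_i$. The routes $F_0$ and $F_j$ own one long edge each, and the other routes own two.

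**Lemma 5.** *For every long edge $e$ on a surplus path one can find an* arm $A(e)$, *that is, an initial part of its owner or of the reversed owner, with the following properties.*

1. *The arm serves $e$, has length at most $\frac12+2\mu$ and ends at a vertex within distance $2\mu$ of $p(e)$.*
2. *A route with two long edges is the union of its two arms.*
3. *For a route with one long edge, the arm serves all expensive edges the route owns.*

*Proof.* If the owner has two long edges, cut it where the marked traversal of the first one ends. This moment lies between the times $t$ and $t'$ of Lemma 1, so the cut vertex is within distance $\mu$ of both peaks. Applying Lemma 1 to the route and to its reverse shows that both parts are shorter than $\frac12+\mu$.

Now let $e$ be the only long edge of its owner. We orient the owner so that $e$ is its first marked expensive edge and the side of $e$ traversed last is shorter than $\mu$. If the owner has other expensive edges, this is possible by Lemma 1. Otherwise we use that $e$ is close to the other edge of its group. A shortest path between their peaks begins with a side of $e$, so this side is shorter than $\mu$, and we orient the owner accordingly.

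Let $A(e)$ end where the last marked expensive traversal ends. That happens by time $t'+\mu$, because the traversed edge is either short or equal to $e$. Lemma 1 gives $t'+\mu<\frac12+2\mu$ and $t'+\mu-t<2\mu$. ∎

To *process* the path, we select the indices $0,2,4,\dots$ below $j$, together with $j$. For every two consecutive selected indices $i'<i$, we replace $F_i$ by a new route. It follows $A(e_i)$, takes a shortest path to the end of $A(f_{i'})$ and returns along $A(f_{i'})$. We remove $F_0$ and leave the unselected routes as they are. Skipping every second route preserves gaps for Step 4, even when a single surplus path contains all routes.

Consecutive edges of the sequence $f_0,e_1,f_1,e_2,\dots,e_j$ are close. Since $i-i'\le2$, we have $d(p(f_{i'}),p(e_i))<3\mu$. So each new route has length at most
$$2\left(\tfrac12+2\mu\right)+(2\mu+3\mu+2\mu)=1+11\mu. \tag{2}$$

Processing removes one route and changes $\lceil j/2\rceil$ of the $j$ remaining ones. All arms of the selected routes are reused. Hence only cheap edges owned by the original routes $F_0$ and $F_j$ can become unserved. We call these two original routes *released*. Afterwards $F_i$ still serves the edge $e_i\in\Gamma_i$ for every $i\ge1$.

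We process surplus paths until $D$ of them have been processed or none is left. Let $u\le D$ be the number processed. If $u=D$, we skip Step 3.

**Step 3.** Now all surplus paths have been processed. By Lemma 3 and the previous step, the current loaded routes correspond one-to-one to the groups, and each serves an edge of its group. We call such a route the *keeper* of the slot containing that group.

Next we take a maximal matching between plain routes and slots without a group. A route may be matched to a slot if it owns an edge assigned to the piece of the slot. Each matched route becomes the keeper of its slot.

There are $k+D-u$ routes and at most $k'\le k$ keepers. So we can choose $D-u$ routes that are not keepers. They are all plain. We remove them and call them *released* as well.

**Note 2.** *If a route removed in this step owns an edge assigned to a piece $P$, then the slot of $P$ has a keeper. The keeper passes within distance $\mu+\eta$ of the closed walk of $P$.*

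*Proof.* Suppose the slot has a group. Its keeper passes the peak of an edge of the group. The peaks of the group are within distance $\mu$ of each other, and one of them is within distance $\eta$ of the walk of $P$. If the slot has no group, then it has a keeper because the matching is maximal. This keeper passes the peak of an edge assigned to $P$. ∎

Initially all pieces are *inactive*. We go through the routes $F$ removed in this step. If $F$ owns a short edge $e$ assigned to an inactive piece $P$, we choose one such edge and *activate* $P$. The keeper of $P$ then gets a detour consisting of three parts:

- a shortest path to the closed walk of $P$, and the same path back;
- the closed walk of $P$;
- the part of $F$ from the start of its first marked expensive traversal to the end of its last one, run once in each direction.

The third part contains $p(e)$, so the detour is connected. Since $F$ is plain, Lemma 1 bounds that part of $F$ by $3\mu$. By Note 2 and (1), the detour has length at most
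$$2(\mu+\eta)+(10\eta+6\mu)+6\mu=12\eta+14\mu. \tag{3}$$
If $F$ owns no such edge, then all its expensive edges are assigned to active pieces and are already served.

Thus all expensive edges are served after this step. At most $D-u$ keepers get a detour, and none gets more than one.

**Step 4.** For each released route, list the marked traversals of its cheap edges and wrap them with capacity $B=1-\delta-\varepsilon$. For $S=1-\eta$ we have
$$S+3(B-S)=1.01297\ge1+\varepsilon,$$
so Lemma 2 gives at most three blocks per released route. We append every block to a different route that was not changed in Steps 2 and 3. Finally we apply Note 1 to the routes with detours.

*Proof of Theorem 3.* (1) Suppose that $T\ge\mathrm{OPT}$, and take a cover with at most $k$ routes and makespan at most $1$. Let there be $k_1$ groups and $k_2$ pieces. Lemmas 3 and 4 match both families into the routes of this cover, so at least $k_1+k_2-k$ routes are used by both matchings. By Lemma 1, the group and the piece matched to such a route are adjacent. The maximum matching of Step 1 therefore has at least $k_1+k_2-k$ pairs, which means $k'\le k$.

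(2) Let $k'\le k$. Exactly $k$ routes remain after Step 3. We check that enough of them are unchanged.

A processed path with $j$ groups contributes $j$ of the final routes, and at most $(j+1)/2$ of these are changed in Step 2. So Step 2 changes at most $(k+u)/2$ routes. Step 3 changes at most $D-u$ routes. Hence at least $k/2-D+u/2$ routes are unchanged.

The number of released routes is $2u+(D-u)=D+u$, so there are at most $3(D+u)$ blocks. The unchanged routes suffice if $k\ge8D+5u$. This holds because $u\le D\le k/13$.

Every required edge is now served. A route that receives a block has length at most $(1+\varepsilon)+B=2-\delta$. By (2) and (3), every other route has length at most
$$1+11\mu+12\eta+14\mu=1.965<2-\delta .$$
The algorithm only computes shortest paths, matchings, a minimum spanning forest and Euler tours, so it runs in polynomial time. ∎

### 4.2 General Instances

Let $Y=\{2^{-2},2^{-3},\dots,2^{-15}\}$, a set of $14$ *levels*. For an edge $e$, let $\ell_y(e)$ be the length of the part of $e$ that has depth greater than $y$. We define
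$$w(e)=\ell(e)+\frac1{16}\sum_{y\in Y}\ell_y(e)
\qquad\text{and}\qquad
W=1+\frac1{16}\sum_{y\in Y}(1-2y).$$
The weights are rational numbers of polynomial size, and $1\le W\le\frac{15}8$.

**Note 3.** *If $T\ge\mathrm{OPT}$, then some route of weight at most $kW$ serves $R$.*

*Proof.* A route has depth at most $y$ during its first $y$ and its last $y$ units of time. If its length is at most $1$, it therefore spends at most $1-2y$ units of time at depth greater than $y$. So its weight is at most $W$. Now concatenate the routes of an optimal cover. ∎

> **Algorithm 2: Wrapping a route $H$ twice**
>
> 1. Wrap all traversals of $H$ with capacity $2-\delta$. If there are at most $k$ blocks, return them.
> 2. Cut $H$ into *hills* at the lowest points between the starts of these blocks.
> 3. Wrap every hill with capacity $1+\varepsilon$. If there are at most $k+k/13$ blocks in total, return them. Otherwise reject.

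**Step 1.** Let $L=\ell(H)$, and suppose that we get $n+1$ blocks with $n\ge k$. For $q=1,\dots,n$, let $t_q$ be the time at which $H$ passes the peak of the first traversal of block $q+1$. Let $a_q\le\frac12$ be the depth of this peak, and set $t_0=a_0=0$. By the definition of $\mathrm{Wrap}$,
$$a_{q-1}+(t_q-t_{q-1})+a_q>2-\delta\qquad(q=1,\dots,n). \tag{4}$$
For $q=1$ this uses that the first traversal of $H$ starts at $r$, so the time of its peak equals the depth of its peak.

**Step 2.** Let $m_q$ be the minimum depth of $H$ during $[t_{q-1},t_q]$. This minimum is attained at a vertex of $G$, say at time $x_q$. We take $x_1=0$, so $m_1=0$, and we set $x_{n+1}=L$ and $m_{n+1}=0$.

For $q=1,\dots,n$, *hill* $q$ is the part of $H$ between $x_q$ and $x_{q+1}$. We join both of its ends to $r$ by shortest paths. The resulting route passes a point of depth $a_q$, so we can write its length as
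$$m_q+(x_{q+1}-x_q)+m_{q+1}=2a_q+z_q\qquad\text{with } z_q\ge0 .$$
With $M=\sum_{q=1}^n m_q$ and $Z=\sum_{q=1}^n z_q$, summation gives
$$Z=L+2M-2\sum_{q=1}^n a_q. \tag{5}$$

**Step 3.** We wrap the traversals of each hill along its route, which has length at most $1+z_q$. Lemma 2 with $S=1$, $B=1+\varepsilon$ and $j=\lfloor z_q/\varepsilon\rfloor+1$ gives at most $1+z_q/\varepsilon$ blocks. Together the blocks serve every edge of $H$, and their number $N$ satisfies
$$N\le n+Z/\varepsilon. \tag{6}$$

### 4.3 Analysis

The next lemma says that every hill accounts for almost the full weight $W$, and that the total excess $Z$ costs additional weight.

**Lemma 6.** *If Step 1 of Algorithm 2 produces $n+1>k$ blocks, then*
$$16\,w(H)\ge16\,nW+Z-37\delta n .$$

*Proof.* Let $g_q=1-a_{q-1}-a_q\ge0$ and $g=\sum_{q=1}^n g_q$. By (4),
$$t_q-t_{q-1}>1-\delta+g_q. \tag{7}$$
Hence $U:=L-(1-\delta)n-g$ is nonnegative. We also have $2\sum_q a_q=n-g+a_n\ge n-g$, so (5) yields
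$$Z\le U+2g+2M. \tag{8}$$

Fix $q$ and a level $y\in Y$. We bound the time that $H$ spends at depth greater than $y$ during $[t_{q-1},t_q]$.

- If $m_q\le y$, then $H$ descends from depth $a_{q-1}$ to depth at most $y$ and afterwards climbs to depth $a_q$. The time is at least $(a_{q-1}-y)+(a_q-y)=1-2y-g_q$.
- If $m_q>y$, the whole interval counts. By (7), the time is at least $1-\delta$.

In both cases the time is at least
$$1-2y-g_q-\delta+2y\cdot\mathbf 1[y<m_q]. \tag{9}$$

Moreover, every $m\in[0,\frac12]$ satisfies
$$\sum_{y\in Y,\ y<m}y\ \ge\ m-2^{-15}. \tag{10}$$
This is clear for $m\le2^{-15}$. Otherwise the largest level $y^*<m$ has $2y^*\ge m$, and the sum equals $2y^*-2^{-15}$.

We sum (9) over all $q$ and all $14$ levels and apply (10). This gives
$$
\begin{aligned}
w(H)&\ge L+n(W-1)-\tfrac{14}{16}(g+\delta n)+\tfrac18\left(M-2^{-15}n\right)\\
&=nW+U+\tfrac18g+\tfrac18M-\tfrac{15}8\delta n-2^{-18}n .
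\end{aligned}
$$
By (8) we have $16\left(U+\frac18g+\frac18M\right)\ge Z$. Since $30\delta+2^{-14}\le37\delta$, the claim follows. ∎

*Proof of Theorem 4.* (1) Let $T\ge\mathrm{OPT}$, and suppose that the algorithm reaches Step 3. By Note 3,
$$16\,w(H)\le16(1+\delta)kW\le16kW+30\delta k .$$
Together with Lemma 6 this implies
$$Z\le67\delta k-(16W-37\delta)(n-k).$$
We have $n\ge k$ and $16W-37\delta\ge\varepsilon$. So (6) gives
$$N\le n+\frac{67\delta}{\varepsilon}\,k-(n-k)=k+\frac{67}{900}\,k<k+\frac{k}{13},$$
and the algorithm does not reject.

(2) The blocks of Step 1 form a cover of makespan at most $2-\delta$, and those of Step 3 form a cover of makespan at most $1+\varepsilon$. The algorithm checks their number before returning them. All steps take polynomial time. ∎

*Proof of Theorems 1 and 2.* For a guess $T$ we preprocess the graph as in Section 2, compute $H$ with the single-vehicle algorithm and run Algorithm 2. If it returns a loose cover, we run Algorithm 1. By Theorems 3 and 4, we either obtain at most $k$ routes of length at most $(2-\delta)T$ or correctly conclude that $T<\mathrm{OPT}$.

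In the original scale, $\mathrm{OPT}$ is an integer between $0$ and $2\ell(E)$. It is zero exactly if all required edges have setup zero, and that case is trivial. Otherwise we use binary search on the integers. We maintain a lower end that is less than $\mathrm{OPT}$, initially $0$, and an accepted upper end, initially $2\ell(E)$. After polynomially many guesses the two ends differ by one, so the accepted guess is at most $\mathrm{OPT}$. This proves the general statement of Theorem 2.

For $R=E$, a minimum-weight route is found in deterministic polynomial time by the algorithm of Edmonds and Johnson [6]. This proves Theorem 1.

For every fixed $\epsilon>0$, Klein [11] gives a polynomial-time algorithm that finds a closed walk through a given set of vertices of a planar graph with nonnegative edge weights, of weight at most $1+\epsilon$ times the minimum. We apply it with $\epsilon=\delta$ to the depot and the vertices that carry required loops. This proves the last statement of Theorem 2. ∎

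## 5 Conclusion

Tour splitting does not give the best possible ratio for the min-max $k$-Chinese postman problem. How much better can one do? Our constant suffers from the generous detours in (2) and (3) and from the factor $1/\varepsilon$ in (6). Tuning them should give a somewhat larger gain, but a ratio such as the $3/2$ of [5] seems to need further ideas.

Directed graphs are another open case. There, two expensive edges on one route need not be near each other, so Lemma 1 fails. It would also be interesting to know whether a ratio below $2$ is possible in near-linear time.

## A More Preliminaries

### A.1 Turning at Peaks

*Proof of Note 1.* Let $F$ use the two sides of an edge $e$ exactly $c$ and $c'$ times, where $c\le c'$. Since $F$ is closed, $c+c'$ is even. We delete $c'-c$ copies of the second side and read what remains as $c$ copies of $e$. All degrees stay even. If $c=0$, the deleted copies formed a dead end. If $c>0$, the ends of $e$ are still joined.

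After doing this for every edge, we have a connected Eulerian multigraph of edges of $G$ that contains $r$. Its length is at most $\ell(F)$, and it contains every edge of which $F$ uses both sides. Any Euler tour of it is the desired route. ∎

### A.2 Simple Bounds

Lemma 2 recovers the ratio of [8]. If $R=E$ and $\mathrm{OPT}\le T=1$, a shortest postman tour has length at most $k$. For $S=1$, $B=2-1/k$ and $k\ge2$ we have $S+k(B-S)=k$, so wrapping this tour gives at most $k$ blocks.

This argument uses only two lower bounds on $\mathrm{OPT}$: the largest setup, and the length of a shortest postman tour divided by $k$. If $G$ consists of $k+1$ loops of length $1$ at the depot, these bounds are $1$ and $1+1/k$, while $\mathrm{OPT}=2$. So they cannot prove any constant ratio below $2$. In this example, for guesses near $1$, every loop is a group of its own, and the $k+1$ slots show that the guess is too small.
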